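# A short energy proof of the D'Abbicco–Lucente–Reissig theorem on semilinear waves with effective damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Abbicco, Lucente and Reissig proved small-data global existence, with the linear decay rates, for $u_{tt}-\Delta u+b(t)u_t=f(u)$ above the Fujita exponent. Their proof rests on a WKB analysis of the linear propagator in four zones of phase space. We prove the full theorem using one Lyapunov functional, a Gaussian Poincaré inequality and a duality identity. We use no Fourier transform, no representation formula and no previously known decay estimate. The same functional also gives their theorem for $L^1$ data.

## 1. Introduction

Consider, for real-valued $u$ on $[0,\infty)\times\mathbb R^n$ with $n\ge1$,

$$u_{tt}-\Delta u+b(t)u_t=f(u),\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1}$$

We assume that $f(0)=0$ and $|f(u)-f(w)|\le C|u-w|(|u|+|w|)^{p-1}$, where

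$$p>1+\frac2n,\qquad\text{and}\qquad p\le \frac n{n-2}\ \text{ if } n\ge3 .$$

The coefficient $b\in C^1([0,\infty))$ is positive and satisfies, for some $M\geq 0$ and $m\in[0,1)$,

$$|b'(t)|\le \frac{M\,b(t)}{1+t},\qquad t\,b'(t)\le m\,b(t),\qquad \int_0^\infty\frac{dt}{(1+t)^2b(t)}<\infty. \tag{2}$$

All of these conditions on $b$ are contained in Hypotheses 1 and 2 of [1]. Write $\|\cdot\|$ for the $L^2(\mathbb R^n)$ norm, and put

$$a=\frac1b,\qquad T(t)=1+\int_0^t a(s)\,ds,\qquad \mathcal E=C([0,\infty);H^1)\cap C^1([0,\infty);L^2).$$

**Theorem 1** (cf. [1, Theorem 1]). *Let $0<\alpha\le 1/4$. There are $\varepsilon_0,C>0$ with the following property. If*

$$I^2:=\int e^{2\alpha|x|^2}\big(u_0^2+|\nabla u_0|^2+u_1^2\big)\,dx\le\varepsilon_0^2,$$

*then (1) has a unique solution $u\in\mathcal E$, and for all $t\ge0$*

$$\|u(t)\|+T^{1/2}\|\nabla u(t)\|+(1+t)\|u_t(t)\|\le C\,I\,T^{-n/4}, \tag{3}$$

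$$\int e^{2\alpha|x|^2/T}\big(u_t^2+|\nabla u|^2\big)\,dx\le C I^2. \tag{4}$$

This is the main theorem of [1]. We also prove its companion.

**Theorem 2** (cf. [1, Theorem 2]). *Suppose in addition that $p\ge2$, which forces $n\le4$. If*

$$J:=\|u_0\|_{L^1}+\|u_0\|_{H^1}+\|u_1\|_{L^1}+\|u_1\|$$

*is small enough, then (1) has a unique solution $u\in\mathcal E$, and (3) holds with $J$ in place of $I$.*

### Previous proofs

For $b=1$, Theorem 1 goes back to Todorova–Yordanov [10] and Ikehata–Tanizawa [4]. They combine a weighted energy estimate with Matsumura's Fourier estimates [6]. Wakasugi's short proof [12] for $b=1$ and polynomial weights also relies on [6].

The proof in [1] follows the same scheme. Its main work is to extend Wirth's estimates [13] to the propagator with an arbitrary initial time. This requires four phase-space zones, two-step diagonalizations, and the gluing of the zones. The result is then combined with Duhamel's formula, a weighted local theory and a nonlinear weighted energy estimate. I know of no other proof of the full statement.

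Two other methods give related results.

* **Energy estimates alone.** Nishihara [8] and Lin–Nishihara–Zhai [5] treat $b=\mu(1+t)^{-\beta}$ and compactly supported data, and reach $p<(n+2)/(n-2)$. They lose a factor $t^\varepsilon$ in the rates and do not obtain the extra decay of $u_t$ in (3). Sobajima [9] treats $b=1$ with polynomial weights, with rates strictly below those in (3).
* **Scaling variables.** Wakasugi [11] and Ikeda–Sobajima–Wakasugi [3] subtract a Gaussian profile and estimate several energies of the remainder, including energies of its fractional integrals. They allow polynomial weights and find the asymptotic profile. Their hypotheses exclude coefficients such as $b=(1+t)^{-1}\log^2(c+t)$, which [1] covers.

### What is new

The contribution is the proof, which rests on two observations.

1. The function $v=u+au_t$ satisfies an equation close to the heat equation. A Lyapunov functional built on $v$ and weighted by the reciprocal of the heat Gaussian has exactly the dissipation needed for the rate $T^{-n/4}$. All errors are integrable by the last condition in (2), so nothing is lost. Global existence then follows from a single contraction.
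2. The extra decay of $u_t$ follows by applying the same functional to a time-reversed test solution.

As by-products, $b$ need only be $C^1$ rather than $C^3$, and it need not be monotone. The bounds for $u$ and $\nabla u$ in (3) hold even with a Gaussian weight.

Exponentially weighted energies come from [10, 4], and the weighted multipliers $u$ and $u_t$ are combined in [8, 5]. Lemma 3 is classical; see Escobedo–Kavian [2]. Section 7 adapts Nash's splitting argument [7].

### Standard facts used

We use the Gagliardo–Nirenberg inequality

$$\|h\|_{L^q}\le C\|h\|^{1-\theta}\|\nabla h\|^{\theta},\qquad \theta=\frac n2-\frac nq,$$

valid for $2\le q<\infty$ with $\theta\le1$. We also use the basic solvability of

$$u_{tt}-\Delta u+bu_t=g,\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{5}$$

For $(u_0,u_1)\in H^1\times L^2$ and $g\in L^1_{\rm loc}([0,\infty);L^2)$, there is a unique solution in $\mathcal E$. On bounded time intervals it depends continuously on $(u_0,u_1,g)$. If $u_0,u_1,g$ are $C_c^\infty$, then $u$ is $C^2$ in $t$, smooth in $x$, and compactly supported on bounded time intervals. We call such solutions *regular*.

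## 2. Preliminaries

Constants in $\lesssim$ and $\asymp$ depend only on $n,p,f,b,\alpha$. Put

$$\sigma=\frac{n(p-1)}2-1>0,\qquad \eta(t)=\frac{a(t)}{1+t}.$$

By (2), the derivative $(ta)'=a(1-tb'/b)$ lies between $(1-m)a$ and $(1+M)a$. Hence $T-1\asymp ta$. Also $b(t)\le b(1)t^m$ for $t\ge1$, and $|(\log a)'|\le M/(1+t)$. Therefore

$$T\asymp(1+t)a\gtrsim(1+t)^{1-m},\qquad a(s)\asymp a(t),\quad T(s)\asymp T(t)\quad (t/2\le s\le t). \tag{6}$$

For $t\ge1$ we have $\eta(t)\asymp\int_{t/2}^t a(s)(1+s)^{-2}ds$, which tends to $0$ by (2). Thus

$$|a'|+\frac{a^2}T\lesssim\eta\to0,\qquad\text{and}\qquad b\,a'^2,\quad \frac{\eta a}T,\quad aT^{-1-\sigma}\ \in L^1(0,\infty). \tag{7}$$

Indeed, the first two of these three functions are $O(a(1+t)^{-2})$, and the third has integral $1/\sigma$. Fix $t_0\ge1$ such that $|a'|\le1/8$ on $[t_0,\infty)$.

For a weight $W>0$ write

$$(h,k)_W=\int W\,h\cdot k\,dx,\qquad \|h\|_W^2=(h,h)_W,\qquad X=\nabla\log W.$$

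Besides $W=1$, we use two weights:

$$G=e^{|x|^2/(4S)}\quad\text{with } S=T+\frac1{8\alpha}\asymp T,\qquad\qquad K=e^{2\alpha|x|^2/T}.$$

The weight $G$ produces the decay, and $K$ is needed only for (4). At $t=0$ we have $G\le K=e^{2\alpha|x|^2}$. Since $S'=T'=a$ and $\alpha\le1/4$,

$$W_t=-a|X|^2W\quad\text{for } W\in\{1,G\},\qquad\quad W_t\le-\tfrac12a|X|^2W\quad\text{for } W=K. \tag{8}$$

**Lemma 3.** *Let $W=e^{|x|^2/(4\tau)}$ with $\tau>0$, and let $\theta=n(p-1)/(2p)$. If $\|h\|_W+\|\nabla h\|_W<\infty$, then*

$$\|h\|_W^2\le\frac{2\tau}n\|\nabla h\|_W^2,\qquad \|W^{1/2}h\|_{L^{2p}}\lesssim\tau^{(1-\theta)/2}\|\nabla h\|_W .$$

*Proof.* By density we may take $h\in C_c^\infty$. Since $\operatorname{div}(WX)=(\frac n{2\tau}+|X|^2)W$, integration by parts gives

$$\|\nabla h+\lambda hX\|_W^2=\|\nabla h\|_W^2-\frac{\lambda n}{2\tau}\|h\|_W^2-\lambda(1-\lambda)\|hX\|_W^2 .$$

Taking $\lambda=1$ gives the first claim. Taking $\lambda=1/2$ gives $\|\nabla(W^{1/2}h)\|\le\|\nabla h\|_W$. The second claim follows by applying Gagliardo–Nirenberg to $W^{1/2}h$. ∎

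The lemma applies to both $G$ and $K$, with $\tau\asymp T$.

## 3. The Lyapunov functional

Let $u$ be a regular solution of (5), and let $E=E_W=\|u_t\|_W^2+\|\nabla u\|_W^2$. Integration by parts gives

$$E'=\int W_t\,(u_t^2+|\nabla u|^2)\,dx+2\,(u_t,\ g-bu_t-X\cdot\nabla u)_W. \tag{9}$$

Define

$$v=u+au_t,\qquad D=\|\nabla u\|_W^2+\tfrac12\|u_t\|_W^2,\qquad L=\|v\|_W^2+2a^2D .$$

Note that $E\le2D\le b^2L$ and $\|v\pm au_t\|_W^2\le2L$. In particular $\|u\|_W^2\le 2L$.

**Lemma 4.** *Let $b=1/a$ be any positive $C^1$ function, and suppose that $W_t=-a|X|^2W$. Then*

$$E'\le-b\|u_t\|_W^2+2(g,u_t)_W\le a\|g\|_W^2, \tag{10}$$

$$L'+(1-4a')\,aD\le 2b\,a'^2L+3a\|g\|_WL^{1/2}. \tag{11}$$

*Proof.* Inequality (10) follows from (9), because $-2u_tX\cdot\nabla u\le bu_t^2+a|X|^2|\nabla u|^2$.

For (11), equation (5) gives $v_t=a\Delta u+ag+a'u_t$. Moreover,

$$(v,\Delta u)_W=-\|\nabla u\|_W^2-a(\nabla u_t,\nabla u)_W-(vX,\nabla u)_W .$$

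When we differentiate $\|v\|_W^2+a^2\|\nabla u\|_W^2$, the terms containing $\nabla u_t$ cancel. The term $\int W_tv^2=-a\|vX\|_W^2$ completes a square. Dropping $a^2\int W_t|\nabla u|^2\le0$, we get

$$\big(\|v\|_W^2+a^2\|\nabla u\|_W^2\big)'\le-a\|\nabla u+vX\|_W^2-(1-2a')\,a\|\nabla u\|_W^2+2(v,\,ag+a'u_t)_W .$$

Now $L=\|v\|_W^2+a^2\|\nabla u\|_W^2+a^2E$. Discard the square and add $(a^2E)'$, using the first inequality in (10):

$$L'\le-aE+4aa'D+2a'(v,u_t)_W+2a(g,\,v+au_t)_W .$$

To finish, use

$$2a'(v,u_t)_W\le\tfrac a2\|u_t\|_W^2+2b\,a'^2L,\qquad E-\tfrac12\|u_t\|_W^2=D,\qquad \|v+au_t\|_W\le\sqrt{2L}.\qquad ∎$$

We return to a coefficient satisfying (2). From now on $\omega$ denotes a nonnegative function in $L^1(0,\infty)$ that depends only on $n,p,b,\alpha$ and may change from line to line. Put $\delta=\min\{4|a'|,\frac12\}$. For $W\in\{1,G\}$, inequality (11) implies

$$L'+(1-\delta)\,aD\le\omega L+aT^{1+\sigma}\|g\|_W^2. \tag{12}$$

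To see this, use (7) and

$$3a\|g\|_WL^{1/2}\le aT^{1+\sigma}\|g\|_W^2+3aT^{-1-\sigma}L.$$

The remaining term $(4|a'|-\delta)aD$ vanishes for $t\ge t_0$ and is $\lesssim L$ for $t\le t_0$.

## 4. The linear estimate

Let $Y$ be the space of those $u\in\mathcal E$ for which

$$\|u\|_Y^2=\sup_{t\ge0}\Big(T^{n/2}\|u\|_G^2+T^{n/2+1}E_G+T^{-1}\|u\|_K^2+E_K\Big)$$

is finite. This norm controls $\sup_t(\|u\|_{H^1}+\|u_t\|)$, so $Y$ is complete by Fatou's lemma. Put $\rho=1+|x|/\sqrt T$.

**Proposition 5.** *The solution of (5) satisfies $\|u\|_Y\lesssim N$, where*

$$N^2=I^2+\int_0^\infty aT^{\sigma}\Big(T^{n/2+1}\|g\|_G^2+\|\rho g\|_K^2\Big)dt .$$

*Proof.* Triples $(u_0,u_1,g)$ of class $C_c^\infty$ are dense for the norm $N$. By continuous dependence and Fatou's lemma, we may assume that $u$ is regular.

*Step 1: decay of $u$.* Take $W=G$. Lemma 3 and the Cauchy–Schwarz inequality give

$$\|v\|_G^2\le\Big(\sqrt{2S/n}\,\|\nabla u\|_G+a\|u_t\|_G\Big)^2\le\Big(\frac{2S}n+2a^2\Big)D .$$

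Hence $L\le(2S/n+4a^2)D$. By (7),

$$(1-\delta)\,aD\ \ge\ \frac{na}{2S}\cdot\frac{1-\delta}{1+2na^2/S}\,L\ \ge\ \frac{na}{2S}(1-C\eta)L\ \ge\ \frac n2\,\frac{S'}{S}\,L-\omega L .$$

So (12) becomes

$$(S^{n/2}L)'\le\omega S^{n/2}L+CaT^{n/2+1+\sigma}\|g\|_G^2 .$$

Since $L(0)\lesssim I^2$, Gronwall's lemma yields

$$L\lesssim N^2T^{-n/2}. \tag{13}$$

In particular $\|u\|_G^2\lesssim N^2T^{-n/2}$.

*Step 2: decay of the energy.* Keep $W=G$ and let $t\ge1$. Integrate (12) over $[t/2,t]$, and use (6), (13) and $\delta\le\frac12$. This gives

$$\int_{t/2}^t aE\,ds\lesssim N^2T(t)^{-n/2}.$$

Since $\int_{t/2}^ta\,ds\asymp T(t)$, some $s_*\in[t/2,t]$ satisfies $E(s_*)\lesssim N^2T(t)^{-n/2-1}$. By (10),

$$E(t)\le E(s_*)+\int_{t/2}^ta\|g\|_W^2\,ds\lesssim N^2T(t)^{-n/2-1}.$$

For $t\le1$ the same bound follows from $E\le b^2L$.

*Step 3: the weight $K$.* Take $W=K$ and put $q=X\cdot\nabla u$. By (8) and (9),

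$$E_K'\le\int K\Big(2u_t(g-q)-2bu_t^2-\frac a2q^2\Big)dx\le\frac a2\int K\big((g-q)^2-q^2\big)\,dx .$$

Since $|X|=4\alpha|x|/T\le\rho\,T^{-1/2}$, it follows that

$$E_K'\le\frac a2\|g\|_K^2+aT^{-1/2}\|\rho g\|_KE_K^{1/2}\le aT^\sigma\|\rho g\|_K^2+aT^{-1-\sigma}E_K .$$

Gronwall's lemma gives $E_K\lesssim N^2$. Finally, $T^{-1}\|u\|_K^2\lesssim E_K$ by Lemma 3. ∎

## 5. The extra decay of $u_t$

All norms and inner products in this section are unweighted.

**Lemma 6.** *Let $u\in\mathcal E$ solve (5) with $g\in C([0,\infty);L^2)$. For $t\ge2t_0$,*

$$t\,\|u_t(t)\|\lesssim T(t)^{1/2}\,\|(u_t,\nabla u)(t/2)\|+T(t)\sqrt{\log(2+t)}\,\sup_{t/2\le s\le t}\|g(s)\| .$$

*Proof.* Fix $t$ and put $A=a(t)$. Take $\chi\in C_c^\infty$ with $\|\chi\|=1$. For $0\le r\le t/2$, let $z$ solve

$$z_{rr}-\Delta z+b(t-r)z_r=0,\qquad z(0)=0,\quad z_r(0)=\chi .$$

Apply Lemma 4 to $z$, with $W=1$ and coefficient $b(t-r)$. Denote the resulting functionals by $\tilde E,\tilde D,\tilde L$, so that $\tilde E(0)=1$ and $\tilde L(0)=2A^2$.

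On this interval $a(t-r)\asymp A$ and $|a'(t-r)|\le1/8$. By (7), the integral of $(b\,a'^2)(t-r)$ is bounded independently of $t$. So (11) and Gronwall's lemma give $\tilde L\lesssim A^2$. Integrating (11) then gives $A\int_0^{t/2}\tilde D\,dr\lesssim A^2$, and hence $\int_0^{t/2}\tilde E\,dr\lesssim A$.

By (10),

$$\big((A+r)\tilde E\big)'+(A+r)\,b(t-r)\|z_r\|^2\le\tilde E .$$

Integrating, we find

$$\tilde E(t/2)\lesssim \frac At,\qquad \int_0^{t/2}(A+r)\|z_r\|^2dr\lesssim A^2 .$$

By Cauchy–Schwarz, the second bound implies

$$\int_0^{t/2}\|z_r\|\,dr\lesssim A\sqrt{\log(1+t/A)}.$$

Now consider the pairing

$$P(r)=\big(u_t(t-r),z_r(r)\big)-\big(\nabla u(t-r),\nabla z(r)\big).$$

The damping terms cancel in its derivative:

$$P'=-(u_{tt}-\Delta u,\,z_r)+(u_t,\,z_{rr}-\Delta z)=-\big(g(t-r),z_r(r)\big).$$

The computation is legitimate because $u\in C^2([0,\infty);H^{-1})$ and $z$ is regular. Since $P(0)=(u_t(t),\chi)$, we obtain

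$$|(u_t(t),\chi)|\lesssim\sqrt{A/t}\;\|(u_t,\nabla u)(t/2)\|+A\sqrt{\log(1+t/A)}\,\sup_{[t/2,t]}\|g\| .$$

By (6), $A\asymp T(t)/t$, and so $t/A\lesssim t^2$. Taking the supremum over $\chi$ finishes the proof. ∎

## 6. Proof of Theorem 1

**Uniqueness.** Since $H^1\subset L^{2p}$, the map $f:H^1\to L^2$ is Lipschitz on bounded sets. Let $d$ be the difference of two solutions in $\mathcal E$. By the usual energy identity, $y=\|d\|_{H^1}^2+\|d_t\|^2$ satisfies $y'\le Cy$ on each bounded interval. Since $y(0)=0$, we get $d=0$.

**Existence.** Let $w,\bar w\in Y$ have norms at most $R$, and let $W\in\{G,K\}$. Since $\rho\lesssim G^{(p-1)/2}$, Hölder's inequality and Lemma 3 give

$$
\begin{aligned}
\|\rho\,(f(w)-f(\bar w))\|_W
&\lesssim\big\|G^{1/2}(|w|+|\bar w|)\big\|_{L^{2p}}^{p-1}\,\big\|W^{1/2}(w-\bar w)\big\|_{L^{2p}}\\
&\lesssim T^{p(1-\theta)/2}\big(RT^{-n/4-1/2}\big)^{p-1}\|\nabla(w-\bar w)\|_W\\
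&=R^{p-1}\,T^{-1/2-\sigma}\,\|\nabla(w-\bar w)\|_W .
\end{aligned}\tag{14}
$$

Thus, for $g=f(w)-f(\bar w)$, the integrand in $N^2$ is at most

$$C\,aT^{-1-\sigma}R^{2(p-1)}\|w-\bar w\|_Y^2,$$

which is integrable by (7).

Let $\Phi w$ be the solution of (5) with $g=f(w)$. Proposition 5 gives

$$\|\Phi w\|_Y\le C_0(I+R^p),\qquad\|\Phi w-\Phi\bar w\|_Y\le C_0R^{p-1}\|w-\bar w\|_Y .$$

Take $R=2C_0I$, and choose $\varepsilon_0$ so small that $C_0R^{p-1}\le1/2$. Then $\Phi$ is a contraction of the closed ball of radius $R$ in $Y$. Its fixed point $u$ solves (1) and satisfies $\|u\|_Y\le2C_0I$.

**The estimates.** The bound on $\|u\|_Y$ contains (4). Since $G\ge1$, it also gives

$$\|u\|\lesssim IT^{-n/4},\qquad\|(u_t,\nabla u)\|\lesssim IT^{-n/4-1/2}.$$

This proves (3), except for the term $(1+t)\|u_t\|$ when $t\ge2t_0$. By (14) with $W=G$ and $\bar w=0$, we have $\|f(u)\|\lesssim IT^{-n/4-1-\sigma}$. Lemma 6 and (6) then give

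$$t\,\|u_t(t)\|\lesssim IT^{-n/4}\Big(1+T^{-\sigma}\sqrt{\log(2+t)}\Big)\lesssim IT^{-n/4},$$

because $T\gtrsim(1+t)^{1-m}$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Take $W=1$, and redefine

$$N^2=J^2+\int_0^\infty aT^{1+\sigma}\big(T^{n/2}\|g\|^2+\|g\|_{L^1}^2\big)dt,\qquad \|u\|_Y^2=\sup_{t\geq 0}\big(T^{n/2}\|u\|^2+T^{n/2+1}E\big).$$

We claim that again $\|u\|_Y\lesssim N$ for solutions of (5). By density we may assume that $u$ is regular. Step 2 of Proposition 5 applies unchanged, so it suffices to prove (13).

Let $\varphi\in C_c^\infty$ be nonnegative, supported in the unit ball, and of integral $1$. Put $\varphi_\ell=\ell^{-n}\varphi(\cdot/\ell)$. Then

$$\|h-\varphi_\ell*h\|\le\ell\|\nabla h\|,\qquad\|\varphi_\ell*h\|+\ell\|\nabla\varphi_\ell*h\|\lesssim\ell^{-n/2}\|h\|_{L^1}.$$

For each fixed $\ell>0$, the function $\varphi_\ell*u$ solves (5) with mollified data and source. Applying (12) and Gronwall's lemma to it gives

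$$\|\varphi_\ell*u(t)\|^2\lesssim\ell^{-n}(1+\ell^{-2})N^2\qquad\text{for all } t\ge0,\ \ell>0 .$$

Choosing $\ell^2=T(t)/(8n)$, we get

$$\|u\|\le\sqrt{T/(8n)}\,\|\nabla u\|+CNT^{-n/4}.$$

This inequality replaces the Gaussian Poincaré inequality. It implies

$$L\le\Big(\frac{3T}{8n}+8a^2\Big)D+CN^2T^{-n/2}.$$

By (7), the bracket is at most $T/(2n)$ for large $t$. For such $t$,

$$\tfrac12aD\ge\frac{na}T\big(L-CN^2T^{-n/2}\big).$$

Insert this into (12), and absorb $na/T$ into $\omega$ on the remaining bounded interval. The result is

$$(T^nL)'\le\omega T^nL+CN^2aT^{n/2-1}+aT^{n+1+\sigma}\|g\|^2 .$$

The last two terms have integral $\lesssim N^2T(t)^{n/2}$ over $[0,t]$. Gronwall's lemma gives (13), and the claim follows.

Since $p\ge2$, Gagliardo–Nirenberg gives $\|w\|_{L^q}\lesssim T^{-\frac n2(1-\frac1q)}\|w\|_Y$ for $q=p$ and $q=2p$. If $w,\bar w$ have norms at most $R$, Hölder's inequality therefore yields

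$$\|f(w)-f(\bar w)\|_{L^1}+T^{n/4}\|f(w)-f(\bar w)\|\lesssim R^{p-1}T^{-1-\sigma}\|w-\bar w\|_Y .$$

Use this in place of (14), and $J$ in place of $I$. The arguments of Section 6 then give uniqueness, existence and (3). ∎

## References

1. M. D'Abbicco, S. Lucente, M. Reissig, *Semi-linear wave equations with effective damping*, Chin. Ann. Math. Ser. B 34 (2013), 345–380; arXiv:1210.3493.
2. M. Escobedo, O. Kavian, *Variational problems related to self-similar solutions of the heat equation*, Nonlinear Anal. 11 (1987), 1103–1133.
3. M. Ikeda, M. Sobajima, Y. Wakasugi, *Sharp lifespan estimates of blowup solutions to semilinear wave equations with time-dependent effective damping*, arXiv:1808.06189.
4. R. Ikehata, K. Tanizawa, *Global existence of solutions for semilinear damped wave equations in $\mathbf R^N$ with noncompactly supported initial data*, Nonlinear Anal. 61 (2005), 1189–1208.
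5. J. Lin, K. Nishihara, J. Zhai, *Critical exponent for the semilinear wave equation with time-dependent damping*, Discrete Contin. Dyn. Syst. 32 (2012), 4307–4320.
6. A. Matsumura, *On the asymptotic behavior of solutions of semi-linear wave equations*, Publ. RIMS 12 (1976), 169–189.
7. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.
8. K. Nishihara, *Asymptotic behavior of solutions to the semilinear wave equation with time-dependent damping*, Tokyo J. Math. 34 (2011), 327–343.
9. M. Sobajima, *Global existence of solutions to semilinear damped wave equation with slowly decaying initial data in exterior domain*, Differential Integral Equations 32 (2019), 615–638.
10. G. Todorova, B. Yordanov, *Critical exponent for a nonlinear wave equation with damping*, J. Differential Equations 174 (2001), 464–489.
11. Y. Wakasugi, *Scaling variables and asymptotic profiles for the semilinear damped wave equation with variable coefficients*, arXiv:1508.05778.
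12. Y. Wakasugi, *Revisit on global existence of solutions for semilinear damped wave equations in $\mathbb R^N$ with noncompactly supported initial data*, arXiv:2401.12530.
13. J. Wirth, *Wave equations with time-dependent dissipation II. Effective dissipation*, J. Differential Equations 232 (2007), 74–103.
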